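\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\K}{{K_{p,q}}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Jones slopes of all but finitely many cables of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Jones slopes of all but finitely many cables of a knot $K$, with no restriction on the period of the degree of its colored Jones polynomial. If the highest degree has slope $s$ and non-positive linear term, then the slope for the $(p,q)$-cable is $\max\{pq,q^2s\}$. A similar formula holds when the highest degree has several slopes. For the largest Jones slope of the cable no assumption on the linear term is needed, provided that $K$ has a non-zero Jones slope or non-trivial Alexander polynomial. We also extend the cabling theorem of Kalfagianni and Tran to every knot, outside an explicit set of cables.
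\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jones slopes}
Let $J_K(n)\in\ZZ[v^{\pm1/2}]$ be the colored Jones polynomial of a $0$-framed knot $K\subset S^3$. We use the normalization in which the unknot has value $[n]=(v^{n/2}-v^{-n/2})/(v^{1/2}-v^{-1/2})$. Thus $J_K(1)=1$, and $J_K(n)/[n]\in\ZZ[v^{\pm1}]$ takes the value $1$ at $v=1$. Write $\deg$ for the highest degree in $v$. By \cite{GL,Ga1} there are periodic functions $s=s_K$, $b=b_K$, $c=c_K$ with rational values such that
\[
\deg J_K(n)=\tfrac14 s(n)n^2+b(n)n+c(n)\qquad\text{for } n\gg0 .
\]
Let $\pi$ be their common period and let $js_K$ be the set of values of $s$. The lowest degree defines a set $js^*_K$ in the same way. The members of $js_K\cup js_K^*$ are the \emph{Jones slopes} of $K$. The Slope Conjecture \cite{Ga2} is the assertion that they belong to the set $bs_K$ of boundary slopes of $K$.

\subsection{Cable knots}
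Throughout, $(p,q)$ is a pair of coprime integers with $q\ge2$, and $\K$ is the $(p,q)$-cable of $K$. We state results for the highest degree only. Those for the lowest degree follow by taking mirror images and changing the sign of $p$.

Kalfagianni and Tran \cite[Theorem 1.3]{KT} obtained the inclusion
\begin{equation}\label{eq:incl}
js_\K\subset q^2js_K\cup\{pq\}
\end{equation}
when $\pi\le2$, $b\le0$ and $p/q\notin js_K$. (Their statement lists the quadratic coefficient $pq/4$ in place of the slope $pq$.) They also showed that $q^2bs_K\cup\{pq\}\subset bs_\K$ \cite[Theorem 1.2]{KT}, so \eqref{eq:incl} carries the property $js_K\subset bs_K$ over to $\K$. This was applied to graph knots in \cite{MT}. For larger periods, the results of \cite[Theorem 4.1]{KT} and \cite{KT2} assume $b\le 0$ and in general leave out a whole interval of values of $p/q$. For the knot $8_{20}$ this interval is $[7/3,3]$. Baker, Motegi and Takata \cite{BMT} pointed out that the small colors, where the degree need not be quasi-polynomial, may cause cancellation. They revised these results under an added Sign Condition on the leading coefficients.

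Our main result replaces the inclusion by an equality, and it makes no assumption on periods or signs. For $\ve\in\{0,1\}$ put
\[
R_\ve=\{m>0 : m\equiv \ve q\pm1 \ (\mathrm{mod}\ 2q)\},\qquad
\sigma_\ve(q)=\max\{s(m): m\in R_\ve\}.
\]
Whenever a color $n$ of the cable is under discussion, $\ve$ is the parity of $n-1$.

\begin{theorem}\label{thm:main}
Let $K$ be a knot with $b\le0$. For all but finitely many pairs $(p,q)$, and all $n$, we have
\[
s_\K(n)=\max\{pq,\ q^2\sigma_\ve(q)\}.
\]
Moreover $b_\K(n)\le0$, with equality exactly when $p/q>\sigma_\ve(q)$. In particular, if $js_K=\{s\}$ then $js_\K=\{\max\{pq,q^2s\}\}$ for all but finitely many cables.
\end{theorem}

The inequality $b\le0$ is predicted for all non-trivial knots by \cite[Conjecture 5.1]{KT}. Since the cables inherit it, Theorem \ref{thm:main} can be iterated. Most of the conclusion holds without it.

\begin{theorem}\label{thm:general}
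Suppose that $K$ has non-trivial Alexander polynomial, or has a non-zero Jones slope, or satisfies $b(m)<1/2$ for some $m$. Then the following hold for all but finitely many $(p,q)$ and for $\ve=0,1$.
\begin{enumerate}
\item If $p/q>\sigma_\ve(q)$, then $\deg J_\K(n)-pqn^2/4$ is constant for large $n\equiv\ve+1\pmod 2$.
\item If $p/q<\sigma_\ve(q)$, then the largest value of $s_\K(n)$ for $n\equiv\ve+1\pmod2$ is $q^2\sigma_\ve(q)$. It is the only value unless $0<|p-qs(m)|\le 2b(m)$ for some $m$.
\end{enumerate}
In particular $\max js_\K=\max\{pq,\,q^2\sigma_0(q),\,q^2\sigma_1(q)\}$ for all but finitely many cables.
\end{theorem}

Some hypothesis is needed here, because (1) fails for all the $(1,q)$-cables of the unknot.

For the inclusion \eqref{eq:incl} we can list the possible exceptions. Call $(p,q)$ \emph{resonant} if, for some $\ve$, there are $m$ and $m'=m+2k$ in $R_\ve$, with $k>0$, such that
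\begin{equation}\label{eq:res}
\begin{gathered}
s(m)=s(m'),\qquad k\,(s(m)-p/q)=b(m)-b(m'),\\
k\,(b(m)+b(m'))=c(m)-c(m').
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:explicit}
For every knot $K$, the inclusion \eqref{eq:incl} holds for all non-resonant pairs $(p,q)$. If $b\le0$, then at most $\pi(\pi+1)/2$ pairs are resonant, and $b_\K\le0$ for all other pairs.
\end{theorem}

The pairs allowed in \cite[Theorems 1.3 and 4.1]{KT} violate the second equation of \eqref{eq:res}, so they are non-resonant. In period at most two we obtain the following, with no assumption on $b$.

\begin{corollary}\label{cor:two}
If $\pi\le2$, then \eqref{eq:incl} holds for all cables of $K$ with at most one exception. An exception requires $b(1)=0$ and $(p,q)=(2s(1),2)$.
\end{corollary}

We do not prove that the finite exceptional sets are empty, and those in Theorems \ref{thm:main} and \ref{thm:general} are not given effectively. Section \ref{sec:remaining} explains what remains true for every cable.

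\subsection{Organization}
In Section \ref{sec:sum} we compare the degrees of the terms of the cabling formula and prove Theorem \ref{thm:explicit}. This reduces the other two theorems to the non-vanishing of a certain infinite series, which in general cannot be decided from the degrees of its terms. Section \ref{sec:hol} collects the facts about $q$-holonomic sequences that we need. In Section \ref{sec:nonvan} we show that if infinitely many of these series vanish, then $J_K$ has an elementary closed form, and we finish the proofs. Section \ref{sec:remaining} contains examples and a conjecture.

\section{The cabling sum and resonance}\label{sec:sum}

In this section we treat non-resonant cables. We abbreviate $J_K$ to $J$.

\subsection{The cabling formula}
With the convention $J(-m)=-J(m)$, the cabling formula \cite{Mo,Ve}, in the form used in \cite{KT}, reads
\begin{equation}\label{eq:cable}
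J_\K(n)=v^{pq(n^2-1)/4}F(n),\qquad F(n)=\sum_{j}v^{-pj(qj+2)/4}J(qj+1),
\end{equation}
where $j$ runs over $1-n,3-n,\dots,n-1$. Put
\[
G(m)=v^{-p(m^2-1)/4q}J(m),\qquad \gamma(m)=\deg G(m),
\]
and let $\cJ$ be the set of positive integers of parity $\ve$. Then
\begin{equation}\label{eq:F}
F(n)=(1-\ve)+\sum_{j\in\cJ,\ j<n}\big(G(qj+1)-G(qj-1)\big).
\end{equation}
So $F(n)$ has exactly one term $\pm G(m)$ for each $m\in R_\ve$ with $m\le q(n-1)+1$. For $m$ beyond a bound depending only on $K$,
\[
\gamma(m)=\tfrac14(s(m)-p/q)m^2+b(m)m+c(m)+p/4q .
\]
Suppose that $k>0$ and that $\gamma(m)=\gamma(m+2k)$ for infinitely many $m$ with $m,m+2k\in R_\ve$. Comparing coefficients on a residue class modulo $\pi$ gives \eqref{eq:res}, so $(p,q)$ is resonant.

If $\gamma(m)\to-\infty$ on $R_\ve$, in particular if $p/q>\sigma_\ve(q)$, then the sums \eqref{eq:F} converge in $\ZZ((v^{-1/4}))$ to
\[
\Theta_\ve(p,q)=(1-\ve)+\sum_{j\in\cJ}\big(G(qj+1)-G(qj-1)\big).
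\]
When this series is non-zero we get
\begin{equation}\label{eq:limit}
\deg J_\K(n)=pq(n^2-1)/4+\deg\Theta_\ve(p,q)\qquad\text{for } n\gg0.
\end{equation}

\begin{proposition}\label{prop:nonres}
Let $(p,q)$ be non-resonant and let $\sigma=\sigma_\ve(q)$. If $p/q>\sigma$ and $\Theta_\ve(p,q)\ne0$, then $s_\K(n)=pq$. In all other cases $s_\K(n)=q^2\sigma$. If $b\le0$ then $b_\K(n)\le0$, and the inequality is strict when $p/q<\sigma$.
\end{proposition}

\begin{proof}
Put $\omega=2q\pi$. The set $R_\ve$ is a union of residue classes modulo $\omega$, and on each of them $\gamma$ is eventually a polynomial. None of these polynomials is constant, since otherwise $\gamma(m)=\gamma(m+\omega)$ infinitely often. Let $\gamma^*$ be the one that is eventually largest. Its quadratic coefficient is $(\sigma-p/q)/4$, and its linear coefficient $b^*$ is a value of $b$. By non-resonance, $\gamma$ is injective on $R_\ve\cap[x,x+\omega]$ for all large $x$.

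\smallskip
\emph{Case 1: $\gamma^*\to+\infty$.} Then $p/q\le\sigma$. Put $x=q(n-1)+1$ and let $n$ be large. Every $m\in R_\ve$ with $m\le x-\omega$ has $\gamma(m)\le\gamma^*(x-\omega)$. On the other hand, some $m\in R_\ve\cap(x-\omega,x]$ has $\gamma(m)=\gamma^*(m)>\gamma^*(x-\omega)$. Hence \eqref{eq:F} has a unique term of highest degree, and
\[
\gamma^*(x-\omega)<\deg F(n)=\max\{\gamma(m):m\in R_\ve,\ x-\omega<m\le x\}\le\gamma^*(x).
\]
It follows that $s_\K(n)=q^2\sigma$ and $b_\K(n)\le qb^*-(q-1)(q\sigma-p)/2$.

\smallskip
\emph{Case 2: $\gamma^*\to-\infty$.} Then $p/q\ge\sigma$. If $\Theta_\ve(p,q)\neq0$, then \eqref{eq:limit} gives $s_\K(n)=pq$ and $b_\K(n)=0$; note that $pq=q^2\sigma$ if $p/q=\sigma$. If $\Theta_\ve(p,q)=0$, then $-F(n)$ is the sum of the terms with $m\ge y=q(n+1)-1$. As in Case 1, this sum has a unique term of highest degree for $n\gg0$, and $\gamma^*(y+\omega)<\deg F(n)\le\gamma^*(y)$. Hence $s_\K(n)=q^2\sigma$ and $b_\K(n)\le qb^*-(q-1)(p-q\sigma)/2$.
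\end{proof}

\subsection{Counting resonant pairs}

\begin{lemma}\label{lem:count}
If $b\le0$, then at most $\pi(\pi+1)/2$ pairs are resonant. For any knot, all but finitely many resonant pairs satisfy $0<|p-qs(m)|\le2b(m)$ for some $m$.
\end{lemma}

\begin{proof}
In \eqref{eq:res} write $s,b,c$ for the values at $m$, and $b',c'$ for the values at $m'$. If $b+b'\ne0$, then $c\ne c'$ and
\[
\frac pq=s-\frac{b^2-b'^2}{c-c'}.
\]
If $b=b'=0$, then $p/q=s$. In both cases $p/q$ is determined by the unordered pair of residues of $m,m'$ modulo $\pi$. This proves the first claim.

The remaining case is $b=-b'\ne0$, where $k|p-qs|=2q|b|$. Then $p\ne qs$. If $|p-qs|\le 2|b|$, the stated inequality holds at $m$ or at $m'$. Otherwise $k<q$. As $k\equiv0,\pm1\pmod q$, we have $k=1$ or $k=q-1$. In the first case $p/q=s\pm2b$. In the second, $(q-1)(|p-qs|-2|b|)=2|b|$. The second factor is positive and has bounded denominator, so $q$ and $p$ are bounded.
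\end{proof}

Theorem \ref{thm:explicit} follows from Proposition \ref{prop:nonres} and Lemma \ref{lem:count}.

\begin{proof}[Proof of Corollary \ref{cor:two}]
The elements of $R_\ve$ have the same parity, so \eqref{eq:res} forces $p/q=s(m)$ and $b(m)=0$. For large $m$ of this parity, $s(m)(m+1)=\deg J(m+2)-\deg J(m)$ is an integer. Hence $2s(m)\in\ZZ$ and $q=2$. Then $R_\ve$ consists of odd numbers, and the claim follows from Theorem \ref{thm:explicit}.
\end{proof}

\section{Holonomic sequences}\label{sec:hol}

The goal of this section is to control a holonomic sequence beyond its leading term. The results are variants of known ones. Lemma \ref{lem:slopes} expresses standard properties of Newton polygons of $q$-difference modules \cite{Sa}. Lemma \ref{lem:exp} and Proposition \ref{prop:quasi}(1), including the use of the Skolem--Mahler--Lech theorem, follow ideas of Garoufalidis \cite{Ga1}. We give proofs because we need sequences of power series and expansions that may diverge.

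Let $D$ be a positive integer, $t=v^{-1/D}$ and $\KK=\CC((t))$, with $\deg t=-1/D$ and $\deg0=-\infty$. We replace $D$ by a multiple whenever convenient. Sequences take values in $\KK$, and two sequences are identified if they eventually agree. Let $L$ be the shift, $(Lf)(m)=f(m+1)$. Let $X$ be the sequence $t^m$, and put $\FF=\KK(X)$. We write $f=O(t^{Im})$ if $\deg f(m)+Im/D$ is bounded above.

A sequence $f$ is \emph{holonomic} if its shifts span a finite-dimensional $\FF$-vector space. Equivalently, it satisfies a non-trivial recurrence $\sum a_iL^if=0$ with $a_i\in\FF$. Holonomic sequences are closed under sums, products and the substitutions $m\mapsto jm+i$ with $j>0$. They include periodic sequences and $v^{\rho m^2}$ for $\rho\in\QQ$. By \cite{GL}, they include $J_K$.

\subsection{Slopes and growth}
Let $\cO\subset\FF$ be the local ring at $X=0$ and put $\cA=\cO[L^{\pm1}]$. Define $\Sigma(f)\subset\QQ$ by declaring that $\rho\notin\Sigma(f)$ if, for some $D$, the sequence $g=v^{-\rho m^2/4}f$ satisfies $g\in X\cA g$.

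Suppose that $\sum a_iL^if=0$, where the non-zero coefficients have $\deg a_i(m)=\alpha_im+O(1)$. The \emph{Newton slopes} of this recurrence are the finitely many $\rho$ for which $\max_i(\alpha_i+\rho i/2)$ is attained at least twice. For any other rational $\rho$, solving the recurrence of $g$ for its dominant term shows that $\rho\notin\Sigma(f)$. So $\Sigma(f)$ consists of Newton slopes and is finite.

\begin{lemma}\label{lem:slopes}
Let $f,g$ be holonomic, $h\in\FF$, $\rho\in\QQ$ and $j>0$. Then
\begin{enumerate}
\item $\Sigma(f+g)\subset\Sigma(f)\cup\Sigma(g)$;
\item $\Sigma(hv^{\rho m^2/4}f)\subset\Sigma(f)+\rho$;
\item $\Sigma(f(jm+i))\subset j^2\Sigma(f)$;
\item $\Sigma(f)\subset\Sigma(L^2f-f)\cup\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The skew Laurent ring $\cA_j=\cO[L^{\pm j}]$ is left noetherian. Let $W$ be an $\FF$-space of sequences that is a finitely generated $\cA_j$-module, and let $w\in W$. The ascending chain of submodules $X^{-k}\cA_jw$, $k\ge0$, stabilizes. Hence $w\in X\cA_jw$. Conversely, if $0\notin\Sigma(f)$ then $\cA f=X\cA f$ is an $\FF$-space, finitely generated over each $\cA_j$.

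Thus if $0\notin\Sigma(f)\cup\Sigma(g)$, then $0\notin\Sigma(w)$ for every $w\in\cA f+\cA g$. Also $L^if\in X\cA_jL^if$, and evaluating at $jm$ gives $0\notin\Sigma(f(jm+i))$. Multiplying by the sequences $v^{\rho m^2/4}$ now gives (1)--(3).

For (4), let $0\ne\rho\notin\Sigma(L^2f-f)$. Put $g=v^{-\rho m^2/4}f$ and
\[
w=v^{-\rho m^2/4}(L^2f-f)=v^{\rho(m+1)}L^2g-g.
\]
For either sign of $\rho$ we get $g\in X\cA g+\cA w$. So $W=\cA g+\cA w$ satisfies $W=XW$, and $0\notin\Sigma(g)$.
\end{proof}

Put $\rho(f)=\limsup 4\deg f(m)/m^2$, so that $\rho(0)=-\infty$.

\begin{lemma}\label{lem:growth}
Let $f\neq0$ be holonomic.
\begin{enumerate}
\item We have $\rho(f)\in\Sigma(f)$.
\item If $\rho(f)\le0$, then $\deg f(m)\le Cm$ for some $C$ and all large $m$.
\item If $\deg f(m)/m\to-\infty$, then $\rho(f)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a recurrence of order $k$ and solve it for its first and last terms. This shows that $\max_{0\le i<k}\deg f(m+i)$ is finite for large $m$ and changes by $O(m)$ at each step. So $\rho=\rho(f)$ is a real number. Suppose $\rho\notin\Sigma(f)$, and put $\varphi(m)=\deg f(m)-\rho m^2/4$. There are $I,\delta>0$ with
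\[
\varphi(m)\le\max_{|i|\le I}\varphi(m+i)-\delta m\qquad\text{for } m\gg0.
\]
For rational $\rho$ this follows from the definition of $\Sigma(f)$. For irrational $\rho$ it holds because $\rho$ is not a Newton slope. Iterating $\lfloor m/2I\rfloor$ times, and using $\varphi(m)\le o(m^2)$, gives $\varphi(m)\le-\delta'm^2$ for some $\delta'>0$. This contradicts the definition of $\rho$.

(2), (3) A recurrence for $f$ can be written as
\begin{equation}\label{eq:rec}
P(L)f=\sum_{h=1}^HX^hQ_h(L)f,\qquad P,Q_h\in\KK[L^{\pm1}],\quad P\ne0 .
\end{equation}
After shifting and scaling we have $P=1-\sum a_iL^i$, where we may arrange either that all $i$ are negative or that all are positive. Let $I$ bound the absolute values of all shifts in \eqref{eq:rec}.

Let $m_1$ be large. Let $\psi$ be a real function such that, for $m\ge m_1$,
\[
\deg a_i<\psi(m+i)-\psi(m)\ \text{ for all } a_i,\qquad
|\psi(m+i)-\psi(m)|\le \frac m{2D}\ \text{ for } |i|\le I.
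\]
Put $\varphi=\deg f+\psi$. By \eqref{eq:rec}, $\varphi(m)<\max_{|i|\le I}\varphi(m+i)$ whenever $m\ge m_1$ and $f(m)\ne0$. So if $\varphi\to-\infty$, its maximum on $[m_1-I,\infty)$ is attained below $m_1$.

For (2), take the $i$ negative and $\psi=-Cm-\eta m^2$, where $C>0$ exceeds every $\deg a_i$. One $m_1$ works for all small $\eta>0$, and we let $\eta\to0$. For (3), take the $i$ positive and fix a small $\eta>0$. Let $\psi$ equal $\eta m^2$ for $m\le T$ and continue along its tangent line for $m\ge T$. One $m_1$ works for all large $T$, and we let $T\to\infty$.
\end{proof}

\subsection{Asymptotic expansions}
By an \emph{exponential polynomial} we mean a finite sum $E(m)=\sum_uP_u(m)u^m$ with $P_u\in\KK[m]$ and distinct \emph{bases} $u\in\CC[[t]]^\times$. We use the following fact.

\smallskip
\noindent(E) \emph{There is $N$ such that, on each residue class modulo $N$, either $E$ vanishes identically or $\deg E(m)$ is eventually finite and constant. If the bases lie in a torsion-free group and $E$ vanishes on a residue class, then every $P_u$ is zero.}
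\smallskip

Indeed, the coefficient of each power of $t$ in $E(m)$ is a complex linear recurrence sequence with characteristic roots among the $u(0)$. Choose $N$ divisible by the orders of all roots of unity among their ratios. By the Skolem--Mahler--Lech theorem \cite{Le}, each coefficient is, on each class, identically zero or eventually non-zero. This gives the first claim. The second holds because the $u^N$ are distinct for every $N$.

\begin{lemma}\label{lem:exp}
Let $f$ be holonomic with $\rho(f)\le0$. For all sufficiently divisible $D$, there are finitely many series $g_{u,d}\in\KK((X))$, with $u\in\CC[[t]]^\times$ and $d\ge0$, such that
\[
f(m)\sim\sum_{u,d}u^mm^dg_{u,d}(t^m).
\]
This means that, for every $I$, keeping only the powers $X^i$ with $i<I$ leaves an error $O(t^{Im})$. The sequence of coefficients of each $g_{u,d}$ is holonomic.
\end{lemma}

\begin{proof}
Choose $D$ so that $P$ in \eqref{eq:rec} splits over $\KK$. Write its non-zero roots as $ut^i$ with $u\in\CC[[t]]^\times$, and let $U$ be the set of these $u$. Let $V$ be the space of finite sums $\sum_iE_i(m)t^{im}$, where the $E_i$ are exponential polynomials with bases in $U$.

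We claim that $f\in V+O(t^{Im})$ for all $I$. For very negative $I$ this is Lemma \ref{lem:growth}(2). If it holds for $I-1$, then $P(L)f\in V+O(t^{Im})$ by \eqref{eq:rec}. So it suffices to show, for a root $\lambda$, that $(L-\lambda)y\in V+O(t^{Im})$ implies $y\in V+O(t^{Im})$. Since $L-\lambda$ maps $V$ onto $V$, we may assume that $w=(L-\lambda)y$ is $O(t^{Im})$. Then
\[
y(m)=\lambda^m\Big(y_0+\sum_{m_0\le k<m}\lambda^{-k-1}w(k)\Big)
\]
for some $y_0\in\KK$. If $\deg\lambda\le-I/D$, this is $O(t^{Im})$. Otherwise the sum over all $k\ge m_0$ converges, and $y$ is a constant multiple of $\lambda^m$ plus $O(t^{Im})$. The claim follows.

By (E) these approximations are compatible. They define a formal series $\sum_{i,u}P_{i,u}(m)u^mt^{im}$, and this series satisfies \eqref{eq:rec}. That is,
\[
P(ut^iL)P_{i,u}=\sum_{h=1}^HQ_h(ut^{i-h}L)P_{i-h,u}.
\]
For large $i$ we have $P(ut^i)\ne0$, so $P(ut^iL)$ is an automorphism of $\KK[m]$ that preserves degrees in $m$. Hence the $P_{i,u}$ have bounded degree in $m$. Their coefficient vectors are determined by the preceding $H$ vectors through matrices that are rational in $t^i$. So each coefficient is holonomic in $i$.
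\end{proof}

\begin{proposition}\label{prop:quasi}
\begin{enumerate}
\item If $f$ is holonomic, there is $N$ such that on each class modulo $N$, either $f$ is eventually zero, or eventually $\deg f(m)=\rho m^2/4+\beta m+\tau$ with $\rho\in\Sigma(f)$ and $\beta,\tau\in\QQ$.
\item Let $W$ be the $\FF$-span of all shifts of finitely many holonomic sequences. There is $N$ such that any $w\in W$ with infinitely many zeros in a class modulo $N$ is eventually zero on that class.
\end{enumerate}
\end{proposition}

We call $N$ as in (2) a \emph{uniform modulus}. Its multiples are uniform as well.

\begin{proof}
(1) We use induction on the number of elements of $\Sigma(f)$ that are at most $\rho(f)$. If there are none, then $f=0$. Otherwise multiply by $v^{-\rho(f)m^2/4}$ to arrange $\rho(f)=0$, and expand $f\sim\sum E_i(m)t^{im}$. The modulus $N$ in (E) depends only on the bases, so one $N$ serves all $E_i$. On a class where some $E_i$ is non-zero, the first such $E_i$ shows that $\deg f$ is eventually linear. On any other class, the restriction $f'(m)=f(Nm+k)$ has $\rho(f')<0$ by Lemma \ref{lem:growth}(3). Since $\Sigma(f')\subset N^2\Sigma(f)$, the induction hypothesis applies to $f'$.

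(2) For a residue class $\Pi$ of any modulus, let $W_\Pi\subset W$ be the subspace of sequences that are eventually zero on $\Pi$. Choose $\Pi$ with $\dim W_\Pi$ maximal, and let $N$ be its modulus. Shifting shows that every class $\Pi'$ modulo $N$ attains this maximum. If $w$ has infinitely many zeros in $\Pi'$, then by (1) $w\in W_{\Pi''}$ for some class $\Pi''\subset\Pi'$. By maximality $W_{\Pi''}=W_{\Pi'}$.
\end{proof}

\section{Non-vanishing of the limit series}\label{sec:nonvan}

The main result of this section is the following.

\begin{theorem}\label{thm:nonvan}
Suppose that $\Theta_\ve(p,q)=0$ for infinitely many pairs with $p/q>\sigma_\ve(q)$. Then $K$ has trivial Alexander polynomial, all its Jones slopes are zero, and $b(m)\ge1/2$ for all $m$.
\end{theorem}

We keep this hypothesis until the theorem is proved.

\subsection{Reduction to a line}

\begin{lemma}\label{lem:line}
There are $r,\kappa,\sigma\in\QQ$ with $\kappa\ne0$, and an infinite set $\cQ$ of integers $q\ge 2$, with the following properties.
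\begin{enumerate}
\item For every $N$, all large $q\in\cQ$ lie in one class modulo $N$.
\item For $q\in\cQ$ we have $\sigma_\ve(q)=\sigma$ and $\Theta_\ve(rq+\kappa,q)=0$.
\item Either $r>\sigma$, or $r=\sigma$ and $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_m=(m^2-1)/4$. Choose $\Lambda>0$ so that all exponents of $J(m)$ lie in $[-\Lambda w_m,\Lambda w_m]$ for all $m\ge1$. Suppose $p/q>2\Lambda$. Then $\Theta_0(p,q)$ has leading term $1$. In $\Theta_1(p,q)$, the Laurent polynomial $G(q+1)-G(q-1)$ is non-zero, as its value at $v=1$ is $2$. Its exponents are at least $-(p/q+\Lambda)w_{q+1}$. The exponents of the other terms are at most $-(p/q-\Lambda)w_{3q-1}$, which is smaller because $w_{3q-1}\ge3w_{q+1}$. So $\Theta_1(p,q)\ne0$ too.

Hence $p/q$ is bounded along our pairs, and $q\to\infty$. Pass to a diagonal subsequence to get (1). Since $\sigma_\ve(q)$ depends only on $q$ modulo $\pi$, we may take it to be a constant $\sigma$. The numbers $p-\sigma q$ are positive with bounded denominator. If infinitely many of them are bounded, we are done with $r=\sigma$.

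So assume $p-\sigma q\to\infty$. For large $q$ and $1<m\in R_\ve$ we have
\[
\gamma(m+2q\pi)-\gamma(m)\le2q\pi\big(b(m)-(p-\sigma q)/2\big)<0 .
\]
Thus $\gamma$ attains its maximum on $R_\ve$ only at points $qj\pm1$ with $0\le j\le2\pi$. As $\Theta_\ve(p,q)=0$, it does so at two points $m\ne m'$. After passing to a subsequence, the values of $j$ and the signs for $m$ and $m'$ do not depend on $q$. We have
\[
p\cdot\frac{m^2-m'^2}{4q}=\deg J(m)-\deg J(m').
\]
By (1), this expresses $p$ as a fixed rational function of $q$ with rational coefficients. Such a function is a polynomial plus $o(1)$, and it takes infinitely many integer values at integers only if the $o(1)$ term is zero. Since $p/q$ is bounded, $p=rq+\kappa$. Here $r>\sigma$, and $\kappa\ne0$ because distinct coprime pairs have distinct ratios.
\end{proof}

From now on $q$ denotes a large element of $\cQ$. For a pair of sequences $f=(f_+,f_-)$ put
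\begin{equation}\label{eq:S}
S_f(q)=\sum_{j\in\cJ}\sum_\pm v^{-\kappa qj^2/4}z^{\pm j}f_\pm(qj),\qquad z=v^{-\kappa/2}.
\end{equation}
Call a class modulo $N$ \emph{relevant} if it is the class of $qj$ for some $j\in\cJ$. By Lemma \ref{lem:line}(1) this does not depend on $q$. Only the values on relevant classes enter \eqref{eq:S}. Define holonomic sequences
\[
f^K_\pm(x)=\pm v^{-r((x\pm1)^2-1)/4}J(x\pm1)
\]
on the relevant classes modulo $\pi$, and $f^K_\pm=0$ elsewhere. Substituting $p=rq+\kappa$ in the definition of $\Theta_\ve$ gives
\begin{equation}\label{eq:vanish}
(1-\ve)+S_{f^K}(q)=0,\qquad \rho(f_\pm^K)\le\sigma-r .
\end{equation}

\subsection{Two uses of large primes}
We first isolate the terms of \eqref{eq:S} whose index is divisible by a large prime.

\begin{lemma}\label{lem:neg}
Let $f_\pm$ be holonomic with $\rho(f_\pm)<0$, and let $a\in\KK$. If $a+S_f(q)=0$ for all large $q\in\cQ$, then for each $j\in\cJ$ we have $f_\pm(qj)=0$ for all large $q\in\cQ$.
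\end{lemma}

\begin{proof}
Let $N$ be even and as in Proposition \ref{prop:quasi}(1) for both sequences. Consider the pairs $(h,\pm)$, with $h\in\cJ$, such that $f_\pm$ is not eventually zero on the class of $qh$. Suppose that there is such a pair. For each one, let $\rho x^2/4+\beta x+\tau$ be the degree of $f_\pm(x)$ on that class. The numbers $\rho$ are negative and take finitely many values. So the maximum $\rho^*<0$ of $\rho h^2$ exists and is attained by finitely many pairs.

Let $\ell\equiv1\pmod N$ be a large prime. Then $q\ell h\equiv qh\pmod N$, so the term $(\ell h,\pm)$ of \eqref{eq:S} has degree
\[
\tfrac14\rho h^2\ell^2q^2+\big(\beta h\ell-\tfrac14\kappa h^2\ell^2\big)q+\big(\tau\mp\tfrac12\kappa h\ell\big).
\]
Since $\kappa\ne0$ and $\ell$ is large, the pairs attaining $\rho^*$ give distinct polynomials in $q$. Indeed, different $h$ give different linear terms, and opposite signs with the same $h$ give different constant terms. We also take $\ell$ so large that $\rho^*$ and the non-zero elements of $\Sigma(f_\pm)$ are $\ell$-adic units. Now fix $\ell$.

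There is $\delta>0$ such that, for large $q$ and all $j$, the terms of index $j$ have degree at most $-\delta j^2q^2$. So, up to an error of degree at most $(\rho^*\ell^2-1)q^2/4$, we may truncate \eqref{eq:S} at an index independent of $q$. Write $a$ plus the truncated sum as $S'+S''$, where $S'$ collects the terms with $\ell\mid j$. The sum $S'$ has a unique term of highest degree, so
\[
\deg S'=\rho^*\ell^2q^2/4+O(q).
\]
The sum $S''$ is holonomic in $q$. By Lemma \ref{lem:slopes},
\[
\Sigma(S'')\subset\{0\}\cup\bigcup_{\ell\nmid j}j^2\big(\Sigma(f_+)\cup\Sigma(f_-)\big).
\]
The non-zero elements of this set are $\ell$-adic units, so it does not contain $\rho^*\ell^2$. By Proposition \ref{prop:quasi}(1), along $\cQ$ the sum $S''$ is eventually zero or has degree $\rho''q^2/4+O(q)$ with $\rho''\ne\rho^*\ell^2$. Hence $\deg(S'+S'')\ge\deg S'$ for large $q$. This exceeds the degree of the error, a contradiction.
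\end{proof}

Since $J(m)\neq0$ for $m>0$, Lemma \ref{lem:neg} and \eqref{eq:vanish} rule out $r>\sigma$. Therefore
\[
r=\sigma\qquad\text{and}\qquad\kappa>0.
\]
We take $D$ so that $\nu=\kappa D/4$ is a positive integer. Then $v^{-\kappa qj^2/4}=Y^{\nu j^2}$ for $Y=t^q$. The next lemma concerns formal series in $Y$. We write $g[i]$ for the coefficient of $X^i$ in $g$.

\begin{lemma}\label{lem:rational}
Let $g_j^\pm\in\KK((X))$ depend periodically on $j\in\cJ$ and have holonomic coefficient sequences. Let $d\ge0$, and suppose that
\[
\sum_{j\in\cJ}\sum_\pm j^dz^{\pm j}Y^{\nu j^2}g_j^\pm(Y^j)\in\KK((Y))
\]
is a constant. Then every $g_j^\pm$ is a rational function of $X$.
\end{lemma}

\begin{proof}
For $n>0$, the coefficient of $Y^n$ gives
\begin{equation}\label{eq:div}
\sum_{j\in\cJ,\ j\mid n}\ \sum_\pm j^dz^{\pm j}g_j^\pm[n/j-\nu j]=0 .
\end{equation}
Let $g$ be one of the two series $g_{j_0}^\pm$, and let $N_0$ be a uniform modulus for its coefficient sequence. Fix an integer $y_0>0$ and put $n_0=j_0y_0$. In the rest of the proof $j$ runs over the divisors of $n_0$ in $\cJ$. Define holonomic sequences
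\[
\phi_{j,\pm}(y)=j^dz^{\pm j}g_j^\pm[n_0y/j-\nu j].
\]
Let $N$ be a uniform modulus for them that is divisible by $2$, by $N_0$ and by the period in $j$. For $x=1+n_0Nh$ with $h\ge0$ put
\[
W_x(y)=\sum_{j,\pm}z^{\pm jn_0Nh}\,\phi_{j,\pm}(y-\nu j^2Nh).
\]
Since $g^\pm_{jx}=g^\pm_j$, the divisors $jx$ of $n=n_0xy$ contribute exactly $x^dW_x(y)$ to \eqref{eq:div}.

First take $n=n_0y$ with $y$ a large prime. The divisors $jy$ contribute nothing, because their indices $n_0/j-\nu jy$ are very negative. So $W_1(y)=0$. By Dirichlet's theorem and uniformity, $W_1(y)=0$ for all large integers $y\equiv1\pmod N$.

Next fix a prime $x\equiv1\pmod{n_0N}$, and take $n=n_0xy$ with $y\equiv1\pmod N$ a much larger prime. The divisors $jy$ and $jxy$ again contribute nothing. So $W_1(xy)+x^dW_x(y)=0$, and hence $W_x(y)=0$. By uniformity this holds for all large integers $y\equiv1\pmod N$.

Let $E=L^{-N}$ act on sequences on this residue class. We have shown that, for infinitely many $h$,
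\[
\sum_{j,\pm}\xi_{j,\pm}^h\,\phi_{j,\pm}=0,\qquad\text{where}\quad \xi_{j,\pm}=z^{\pm jn_0N}E^{\nu j^2}.
\]
Choose as many values of $h$ as there are pairs $(j,\pm)$, and let $\Omega(E)\in\KK[E]$ be the determinant of the matrix $(\xi_{j,\pm}^h)$. The $\xi_{j,\pm}$ are distinct monomials in $E$ and $z$. Order the monomials lexicographically. By the rearrangement inequality, exactly one term of the determinant is largest. As $z$ is transcendental over $\QQ$, we get $\Omega\ne0$. By Cramer's rule, $\Omega(E)$ annihilates each $\phi_{j,\pm}$ on this class.

Taking $j=j_0$, we see that $\Omega(L^{-y_0N})$ applied to the sequence $g[i]$ has infinitely many zeros in the class of $y_0-\nu j_0$ modulo $N_0$. So it is eventually zero on that class. Let $y_0$ run over $1,\dots,N_0$ and multiply the resulting operators, which are all polynomials in $L^{-N_0}$. The product is a recurrence with constant coefficients that $g[i]$ satisfies for all large $i$. Thus $g$ is rational.
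\end{proof}

\subsection{A closed form for $J_K$}

\begin{proposition}\label{prop:closed}
For suitable $D$ there is $R\in\KK(X)[m]$ such that $J(m)=v^{rm^2/4}R(m,t^m)$ for infinitely many $m>0$.
\end{proposition}

\begin{proof}
Write $f_\pm=f_\pm^K$. Since $\rho(f_\pm)\le0$, Lemma \ref{lem:exp} applies.

\smallskip
\textbf{Step 1: a formal identity.}
The bases in the two expansions generate a group $\mu\times\Gamma$, with $\mu$ a finite group of roots of unity and $\Gamma$ free abelian of finite rank. Let $N$ be a multiple of $2$, $\pi$ and $|\mu|$. On the class of $qj$ modulo $N$ we have
\[
f_\pm(x)\sim\sum_{u\in U,\ d}u^xx^dg^\pm_{j,u,d}(t^x),
\]
where $U\subset\Gamma$ is a fixed finite set containing $1$. The series $g^\pm_{j,u,d}$ have holonomic coefficients. They depend on $j$ only through the class of $qj$, so they are periodic in $j$.

Substitute these expansions in \eqref{eq:S}. Since $\kappa>0$ and $\deg f_\pm(x)\le Cx$, for each $I$ the sum of the terms with $j$ beyond some bound is $O(t^{Iq})$. We obtain an expansion
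\[
(1-\ve)+S_f(q)\sim\sum_nE_n(q)\,t^{nq}
\]
along $\cQ$, in which the $E_n$ are exponential polynomials with bases in $\Gamma$. The left side is zero by \eqref{eq:vanish}. By (E) and Lemma \ref{lem:line}(1), the first non-zero $E_n$ would have constant finite degree for large $q\in\cQ$, which is impossible. So all $E_n$ are zero. Collecting the coefficients of $w^qq^d$ gives, for each $w\in\Gamma$ and each $d$,
\begin{equation}\label{eq:formal}
\sum_{\substack{j\in\cJ,\ u\in U\\ u^j=w}}\ \sum_\pm j^dz^{\pm j}Y^{\nu j^2}g^\pm_{j,u,d}(Y^j)=
\begin{cases}\ve-1&\text{if } w=1,\ d=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\textbf{Step 2: only the base $u=1$ occurs.}
Fix $d$ and $1\ne w_0\in\Gamma$. There are finitely many pairs $(h,u)\in\cJ\times U$ with $u^h=w_0$, and $h$ determines $u$. Suppose that $g^+_{h,u,d}$ or $g^-_{h,u,d}$ is non-zero for one of them, and let $h_0$ be the least such $h$.

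Let $\ell\equiv1\pmod N$ be a large prime. No element of $U\setminus\{1\}$ is an $\ell$-th power in $\Gamma$. So $u^j=w_0^\ell$ holds exactly when $j=\ell h$ and $u^h=w_0$. Moreover $g^\pm_{\ell h,u,d}=g^\pm_{h,u,d}$. Consider \eqref{eq:formal} for $w=w_0^\ell$. The lowest coefficients of the two terms with $h=h_0$ can cancel for at most one $\ell$, because of the factors $z^{\pm\ell h_0}$. So their sum has order $\nu h_0^2\ell^2+O(\ell)$ in $Y$. All other terms have order at least $\nu(h_0+1)^2\ell^2-O(\ell)$. This contradicts \eqref{eq:formal}. Hence $g^\pm_{j,u,d}=0$ whenever $u\ne1$.

\smallskip
\textbf{Step 3: the expansion is exact.}
By \eqref{eq:formal} for $w=1$ and Lemma \ref{lem:rational}, each $g^\pm_{j,1,d}$ is rational. Define holonomic sequences
\[
f^0_\pm(x)=\sum_dx^dg^\pm_{j,1,d}(t^x)
\]
on the class of $qj$ modulo $N$. Set both $f^0_\pm$ and $f_\pm$ equal to zero on the classes modulo $N$ that are not relevant. Then $f_\pm-f^0_\pm=O(t^{Ix})$ for all $I$, so $\rho(f_\pm-f_\pm^0)<0$ by Lemma \ref{lem:growth}(3).

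The coefficients of a rational function $g$ satisfy $\deg g[i]\le C(1+|i|)$. So when $S_{f^0}(q)$ is expanded, the term indexed by $(j,i)$ has degree at most $-q(\nu j^2+ij)/D+C'(j+|i|)$. For fixed large $q$ this tends to $-\infty$ with $(j,i)$, as $i$ is bounded below. We may therefore regroup by powers of $t^q$, and \eqref{eq:formal} gives $(1-\ve)+S_{f^0}(q)=0$. Hence $S_{f-f^0}(q)=0$ for all large $q\in\cQ$. By Lemma \ref{lem:neg}, $f_+(qj)=f^0_+(qj)$ for fixed $j\in\cJ$ and all large $q\in\cQ$. This is the required formula, with $m=qj+1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:nonvan}}
We use the Melvin--Morton--Rozansky theorem \cite{MM,BG}. It states that for $v=e^\hbar$ one has $J(m)=\sum_{i\ge0}P_i(m)\hbar^i$, where $P_i$ is an odd polynomial of degree at most $i+1$. Moreover, after the substitution $m=w/\hbar$, the coefficient of $\hbar^{-1}$ is the Taylor series of
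\begin{equation}\label{eq:MMR}
\frac{e^{w/2}-e^{-w/2}}{\Delta_K(e^w)}.
\end{equation}
Here $\Delta_K$ is the symmetric Alexander polynomial, with $\Delta_K(1)=1$.

Take $D$ so that $v^{-rm^2/4}J(m)\in\CC[t^{\pm1}]$. Clear the denominators of $R$ in Proposition \ref{prop:closed}, and apply to the coefficients a $\CC(t)$-linear map $\KK\to\CC(t)$ that does not annihilate the common denominator. After clearing denominators in $t$, we get non-zero polynomials $A\in\CC[t,X]$ and $B\in\CC[m,t,X]$ with
\begin{equation}\label{eq:AB}
A(t,t^m)\,J(m)=v^{rm^2/4}B(m,t,t^m)
\end{equation}
for infinitely many $m$. We may assume that $A$ and $B$ are coprime. Both sides lie in $\CC[m][[\hbar]]$, so \eqref{eq:AB} is an identity in that ring. It therefore holds for every integer $m$.

Give $m^k\hbar^i$ the weight $2i-k$. In the series $A\,J$ and $B$, the difference $k-i$ is bounded above. So each of their homogeneous components is a polynomial. The series $v^{rm^2/4}=e^{r\hbar m^2/4}$ is homogeneous of weight $0$, and its product with a non-zero polynomial is a polynomial only if $r=0$. Hence $r=0$.

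Suppose that an irreducible factor $A_1$ of $A$ involves $X$ and is not a scalar multiple of $X$. Its resultant with $B$ with respect to $X$ is a non-zero polynomial in $m$ and $t$. By \eqref{eq:AB}, for every $m$ this resultant is divisible by $A_1(t,t^m)$ in $\CC[t^{\pm1}]$. This is impossible, since the difference between the highest and lowest exponents of $A_1(t,t^m)$ tends to infinity. Therefore
\begin{equation}\label{eq:finite}
J(m)=\sum_kB_k(m)\,t^{km}\qquad(m\in\ZZ),
\end{equation}
a finite sum with $B_k\in\CC(t)[m]$. In particular all Jones slopes are zero.

Since $J(-m)=-J(m)$, the set of $k$ with $B_k\ne0$ is symmetric. If $k_0$ is its maximum, the highest and lowest degrees of $J(m)$ are $\pm k_0m/D+O(1)$. As $[m]$ divides $J(m)$, they differ by at least $m-1$. So $b(m)=k_0/D\ge1/2$.

Finally, the substitution $m=w/\hbar$ turns \eqref{eq:finite} into a Laurent series in $\hbar$ whose coefficients are entire functions of $w$. So \eqref{eq:MMR} is entire. Since $\Delta_K(1)=1$, the polynomial $\Delta_K$ has no non-zero root, and $\Delta_K=1$. \qed

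\subsection{The proofs of Theorems \ref{thm:general} and \ref{thm:main}}
We discard the finitely many pairs with $p/q\in js_K$, so that $p/q\ne\sigma_\ve(q)$.

Part (1) of Theorem \ref{thm:general} follows from Theorem \ref{thm:nonvan} and \eqref{eq:limit}. For part (2), let $p/q<\sigma=\sigma_\ve(q)$. By \eqref{eq:F} we have $s_\K(n)\le q^2\sigma$. Let $j\in\cJ$ run through a class modulo $2\pi$ on which $s(qj+1)$ or $s(qj-1)$ equals $\sigma$. If $\gamma(qj+1)=\gamma(qj-1)$ infinitely often, then \eqref{eq:res} with $k=1$ gives $p/q=s(m)-b(m)+b(m+2)$ for some $m$. This happens for finitely many pairs. For all other pairs,
\[
F(j+1)-F(j-1)=G(qj+1)-G(qj-1)
\]
has degree $(q^2\sigma-pq)j^2/4+O(j)$. One of $F(j\pm1)$ has at least this degree, so the value $q^2\sigma$ is attained. The last sentence of (2) follows from Lemma \ref{lem:count} and Proposition \ref{prop:nonres}. This proves Theorem \ref{thm:general}.

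If $b\le0$, then Theorem \ref{thm:general} applies and only finitely many pairs are resonant. Theorem \ref{thm:main} follows from Theorem \ref{thm:general}(1) when $p/q>\sigma_\ve(q)$, and from Proposition \ref{prop:nonres} when $p/q<\sigma_\ve(q)$. \qed

\section{The remaining cables and a conjecture}\label{sec:remaining}

A weaker form of \eqref{eq:incl} holds with no exceptions at all.

\begin{proposition}
For every knot $K$ and every $(p,q)$ we have $js_\K\subset q^2\Sigma(J_K)\cup\{pq\}$. The set $\Sigma(J_K)$ is contained in the set of Newton slopes of any recurrence for $J_K$.
\end{proposition}

\begin{proof}
By \eqref{eq:F} we have $F(n+2)-F(n)=H(n+1)$, where
\[
H(j)=v^{-pqj^2/4}\big(v^{-pj/2}J(qj+1)-v^{pj/2}J(qj-1)\big).
\]
This identity also appears in \cite[Lemma 1.1]{Tr}. Lemma \ref{lem:slopes} gives $\Sigma(F)\subset(q^2\Sigma(J)-pq)\cup\{0\}$. Now apply \eqref{eq:cable} and Proposition \ref{prop:quasi}(1).
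\end{proof}

\begin{example}
The knots $8_{20}$, $9_{43}$ and $9_{44}$ have $\pi=3$. Their degrees, taken from \cite{Ga2} and \cite[Example 4.3]{KT}, are as follows.
\[
\begin{array}{c|c|c|c}
K& s&(b,c)\text{ for }3\nmid m&(b,c)\text{ for }3\mid m\\\hline
8_{20}&8/3&(-1/2,\,-1/6)&(-5/6,\,-1/2)\\
9_{43}&32/3&(-1/2,\,-13/6)&(-5/6,\,-7/2)\\
9_{44}&14/3&(-1,\,-1/6)&(-4/3,\,-1/2)
\end{array}
\]
The only positive solutions of the last equation of \eqref{eq:res} are $k=1/4$, $k=1$ and $k=1/7$, respectively. For $9_{43}$ the second equation then gives $p/q=11$, which is excluded by $q\ge2$. So these knots have no resonant pairs, and \eqref{eq:incl} holds for all of their cables. This closes the intervals left in \cite{KT}. By Theorem \ref{thm:main}, all but finitely many of their cables have $js_\K=\{\max\{pq,q^2s\}\}$.

Degrees of individual terms do not suffice for this last statement. For $K=8_{20}$, $p=3q-1$ and large $q\equiv1\pmod3$, the two highest terms $G(q+1)$ and $-G(q-1)$ of $\Theta_1(p,q)$ have the same degree.
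\end{example}

\begin{example}
Holonomicity and the inequality $b\le0$ cannot by themselves remove the exceptions. Let $u(m)=v^{-13(m-1)/3}$ if $m\equiv1\pmod3$, and $u(m)=1$ otherwise. The holonomic sequence $J(m)=u(m)+v^{-m^2}$, $m>0$, has $s=0$ and $b\le0$. It does not come from a knot. Apply \eqref{eq:cable} to it with $(p,q)=(-13,3)$. The contributions of $u$ to $H(j)$ cancel, and $\deg H(j)=3j^2/4+j/2-1$. The resulting sequence has slope $-36$, which is neither $q^2s=0$ nor $pq=-39$.
\end{example}

We expect that such complete cancellation never occurs for a non-trivial knot.

\begin{conjecture}
For every non-trivial knot $K$, every $(p,q)$ and every $n$, we have $s_\K(n)=\max\{pq,\ q^2\sigma_\ve(q)\}$.
\end{conjecture}

\end{document}
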